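\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\dist}{\mathrm{Dist}}
\newcommand{\matdist}{\mathrm{MatDist}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\vect}{\mathrm{vec}}

\begin{document}
\title{A Short Proof of Sample-Efficient Low Rank Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Low Rank Phase Retrieval (LRPR) asks for an $n\times q$ matrix of rank $r$, given the magnitudes of $m$ Gaussian projections of each column. Nayer and Vaswani showed that the AltMinLowRaP algorithm converges geometrically using order $nr^3$ samples for its initialization and $nr^2$ per iteration. We give a short proof of this guarantee, with the same dependence on the dimensions, the condition number and the incoherence. We treat the least squares step as a regression of the amplitude residual. One bound on a sample Gram matrix then replaces three separately estimated error terms, and it handles the initialization too. A first-order expansion of the modulus replaces the analysis of phase errors, for real and complex measurements at once. Four details of the original statement are false as printed, including the rate $0.2$ in the complex case. We prove the corrected statement and show that each correction is needed.
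\end{abstract}

\section{Introduction}
In phase retrieval (PR) one observes $|A^Hx|$ and seeks $x$. For Gaussian $A$, fast algorithms succeed once the number of measurements is a constant multiple of the length of $x$ \cite{twf,rwf,wald}. Far fewer measurements per signal suffice when many signals share a low-dimensional subspace. This is the LRPR problem of \cite{vne}. The subject of this paper is the main guarantee of Nayer and Vaswani for it \cite[Theorem 2.1]{nv}.

\subsection{The LRPR Problem and Notation}
\subsubsection{The LRPR Problem}
Let $\F$ be $\mathbb R$ or $\mathbb C$. The unknown $X^*=[x_1^*,\dots,x_q^*]\in\F^{n\times q}$ has rank $r<n$. We observe
\[
y_{ik}=|a_{ik}^Hx_k^*|,\qquad 1\le i\le m,\quad 1\le k\le q,
\]
where the $a_{ik}$ are independent standard Gaussian vectors in $\F^n$, with $\E aa^H=I$. In vector form, $y_k=|A_k^Hx_k^*|$. Let $X^*=U^*\Sigma^*B^*$ be the reduced SVD, with extreme singular values $\sigma_{\max},\sigma_{\min}$, and let $\kappa=\sigma_{\max}/\sigma_{\min}$.

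\begin{assumption}[Right incoherence]\label{inc}
For some $\mu\ge1$, every column of $B^*$ has norm at most $\mu\sqrt{r/q}$.
\end{assumption}

\subsubsection{Notation}
We write $^H$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean or operator norm, and $\ph(z)=z/|z|$, with $\ph(0)=1$. A basis matrix is one with orthonormal columns. For an $n\times r$ basis matrix $U$, put
\[
P=I-U^*(U^*)^H,\qquad \SD(U)=\|PU\|_F=\|(I-UU^H)U^*\|_F .
\]
Signals are compared up to phase:
\[
\dist(x,\hat x)=\min_{s\in\F,\,|s|=1}\|sx-\hat x\|,\qquad \matdist(X^*,\hat X)^2=\sum_k\dist(x_k^*,\hat x_k)^2 .
\]
The letters $C,c$ stand for positive absolute constants that may change from line to line. The field enters through the number
\[
\theta=1\quad(\F=\mathbb R),\qquad \theta=\tfrac12\quad(\F=\mathbb C).
\]

\subsection{Contributions and Existing Work}
\subsubsection{Contributions}
We prove the guarantee of \cite{nv}, with the corrections listed in Sec.~\ref{corr}, without using any earlier result on LRPR. Apart from textbook facts, the only results we quote are the guarantees of the two single-vector PR routines that the algorithm calls \cite{rwf,wald}. The proof in \cite{nv} quotes these as well.

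\subsubsection{Existing Work}
AltMinLowRaP and its first guarantee, with $nr^4$ samples per iteration, are due to Nayer, Narayanamurthy and Vaswani \cite{nnv}. The proof in \cite{nv} sharpens that analysis and imports several parts of it. A gradient-based algorithm is studied in \cite{gdmin}. Vaswani \cite{simple} simplified its analysis for measurements with known phase, and remarks that the same technique would need $nr^4$ initial samples for LRPR. We know of no simpler proof of the theorem of \cite{nv} than the original.

\subsubsection{Related Ideas}
From \cite{nnv,nv} we take the Frobenius subspace distance, the column-wise error bounds, and the view of the coefficient update as noisy PR. We also follow \cite{nv} in adding noise to the contraction of \cite{wald}. Trapping a data-dependent truncation between two fixed ones is a device of \cite{twf}, also used in \cite{nnv}. Computing a mean update and then bounding the deviation from it is a standard strategy; see \cite{bwy}, \cite{zhang} for single-vector PR, and \cite{simple}, which also projects the update by $P$. Linearizations of the phase appear in \cite{njs,wald}.

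\subsection{Organization}
Sec.~\ref{main} states the algorithm and the theorem. Sec.~\ref{pf} deduces the theorem from five lemmas, which are proved in Appendix~\ref{lem}. Appendix~\ref{ex} justifies the corrections and is not part of the proof.

\section{The AltMinLowRaP algorithm and its guarantee}\label{main}
\subsection{The algorithm}
The algorithm is that of \cite{nnv,nv}. Every step uses a fresh batch of measurements, with $m=m_0$ per column in step 1 and $m=m_1$ otherwise.
\begin{enumerate}
\item \emph{Initialization.} Form
\begin{equation}\label{Y}
Y=\frac1{mq}\sum_{i,k}y_{ik}^2\,a_{ik}a_{ik}^H\,\mathbf 1\Big\{y_{ik}^2\le\frac{9\kappa^2\mu^2}{mq}\sum_{j,l}y_{jl}^2\Big\}.
\end{equation}
Let $\hat r$ be the largest $j$ with $\lambda_j(Y)-\lambda_n(Y)\ge\omega$, and let $U^0$ consist of the top $\hat r$ eigenvectors of $Y$. Then repeat steps 2 and 3 for $t=0,\dots,T$.
\item \emph{Update of $B$.} For each $k$, let $\hat b_k=\PR(y_k,(U^t)^HA_k,T_{\PR,t})$. Set $\hat X^t=U^t\hat B$.
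\item \emph{Update of $U$.} Factor $\hat B=RB$ with $R$ square and $BB^H=I$. Let $U^{t+1}$ be a basis matrix for the range of
\begin{equation}\label{LS}
\hat U=\arg\min_W\sum_{i,k}\big|\ph(a_{ik}^H\hat x_k^t)\,y_{ik}-a_{ik}^HWb_k\big|^2 .
\end{equation}
\end{enumerate}
Here $\PR(y,\tilde A,J)$ runs $J$ steps of the solver chosen in \cite{nv}. For real data this is Reshaped Wirtinger Flow (RWF) \cite{rwf}. For complex data it is the iteration $z\leftarrow(\tilde A^H)^\dagger(y\odot\ph(\tilde A^Hz))$ of \cite{wald}. That iteration starts from the top eigenvector of the matrix \eqref{Y} built from $(y,\tilde A)$ with $q=\kappa=\mu=1$.

\subsection{The guarantee}
\begin{theorem}[Real or complex measurements]\label{thm}
Let Assumption~\ref{inc} hold, let $0<\epsilon<1$, and write $\ell=\log\log(1/\epsilon)$. Set $T=\lceil2\log(1/\epsilon)\rceil$, $T_{\PR,t}=\lceil C(1+\log r+\log\kappa+t)\rceil$ and $\omega=1.3\,\theta\sigma_{\min}^2/q$. Suppose that
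\[
m_0q\ge C\kappa^8\mu^2nr^3,\qquad m_1q\ge C\kappa^4\mu^2r\max(nr,\ell),\qquad m_1\ge C\max(r,\log q,\log n,\ell).
\]
Let $\delta_0=c/\kappa^2$ and $\delta_t=\gamma^t\delta_0$, where $\gamma=0.2$ for real and $\gamma=0.6$ for complex measurements. With probability at least $1-e^{-n}-n^{-10}$, we have $\hat r=r$ and
\[
\SD(U^t)\le\delta_t,\qquad \matdist(X^*,\hat X^t)\le\delta_t\sigma_{\max}\qquad(t=0,\dots,T).
\]
In particular, $\SD(U^T)\le\epsilon$ and $\matdist(X^*,\hat X^T)\le\epsilon\sigma_{\max}$. For fixed $\kappa$, the iterations take time $O(m_1qnr\log^2(1/\epsilon))$.
\end{theorem}

\subsection{Discussion}
\subsubsection{Corrections to the original statement}\label{corr}
Theorem~\ref{thm} departs from the arXiv statement of \cite[Theorem 2.1]{nv} in four places. Appendix~\ref{ex} shows that the original fails in each.
\begin{enumerate}
\item[(a)] The rate $0.2$ is claimed there for complex data too. No rate below $1/2$ is possible in that case.
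\item[(b)] The threshold $\omega$ lacks the factor $\theta$. For complex data it then underestimates the rank.
\item[(c)] The bound on $\matdist$ is printed with $\SD(U^t)$ in place of $\delta_t$. The proof in \cite{nv} gives $C\delta_t$.
\item[(d)] The condition $m_1\ge C\ell$ is absent, although the union bound in \cite{nv} needs it. It follows from the other hypotheses unless $\epsilon<\exp(-(nq)^{10})$.
\end{enumerate}

\subsubsection{Why the proof is shorter}
In \cite{nv} the error of \eqref{LS} is bounded by three suprema: a linear term, a phase-error term and a curvature term. Each has its own concentration and net argument. The reduction to these terms, the curvature bound, the expected sign error and the whole initialization are taken from \cite{nnv}. Complex data need a further appendix on the phase density of a noncentral Gaussian.

We center \eqref{LS} at the current estimate $\hat x$ instead. The response becomes the \emph{amplitude residual}
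\begin{equation}\label{rho}
\rho=\ph(a^H\hat x)\big(|a^Hx|-|a^H\hat x|\big),\qquad\text{which satisfies}\qquad|\rho|\le|a^H(x-\hat x)|
\end{equation}
by the triangle inequality. There is then no need to know which phases are wrong. Least squares depends only on the joint Gram matrix of regressors and response, so a single concentration bound controls the whole step. The matrix \eqref{Y} is also a Gram matrix.

\section{Proving Theorem \ref{thm}}\label{pf}
By scaling, we assume from now on that $\sigma_{\min}=1$. Then
\begin{equation}\label{norm}
\|X^*\|=\kappa,\qquad r\le\|X^*\|_F^2\le\kappa^2r,\qquad\|x_k^*\|^2\le\kappa^2\mu^2r/q .
\end{equation}

\subsection{Lemmas needed for the proof}
\begin{lemma}[Gram matrices]\label{gram}
Let $z_{ik}\in\F^d$ be independent, with $z_{ik}$ distributed as $z_k$. Suppose that $\sum_k\E|w^Hz_k|^{2p}\le p!\,K^{p-1}$ for all unit vectors $w$ and integers $p\ge2$. For $0<\eta\le1$,
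\[
\Pr\Big\{\Big\|\frac1m\sum_{i,k}z_{ik}z_{ik}^H-\sum_k\E z_kz_k^H\Big\|>\eta\Big\}\le2\exp\Big(5d-\frac{\eta^2m}{20K}\Big).
\]
\end{lemma}

\begin{lemma}[Initialization]\label{init}
Let $0<\eta\le1$; here $r=n$ is allowed. There are numbers $\alpha$ and $\beta_k\in[1.7\theta,2\theta]$ such that, except with probability $6\exp\big(5n-c\eta^2mq/(\kappa^4\mu^2r^2)\big)$,
\[
\|qY-\alpha I-M\|\le\eta,\qquad\text{where }M=\sum_k\beta_kx_k^*(x_k^*)^H .
\]
\end{lemma}

\begin{lemma}[Update of $B$]\label{Bstep}
There are absolute constants $C_1\ge1$ and $c_1>0$ with the following property. Fix an $n\times r$ basis matrix $U$ and a vector $x$ such that $x^\perp=(I-UU^H)x$ has norm at most $c_1\|x\|$. Let $A$ be $n\times m$ standard Gaussian with $m\ge C_1r$, and let $J\ge1$. Except with probability $C_1e^{-c_1m}$, the vector $\hat b=\PR(|A^Hx|,U^HA,J)$ satisfies
\[
\dist(x,U\hat b)\le C_1\big(\|x^\perp\|+e^{-c_1J}\|x\|\big).
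\]
\end{lemma}

\begin{lemma}[Mean of the residual]\label{mean}
Let $Px=0$, $\hat x\ne0$ and $h=x-\hat x$, with $\|h\|\le\|\hat x\|$. For standard Gaussian $a$, the residual \eqref{rho} satisfies
\[
\big\|P(\E[\rho a]-\theta h)\big\|\le C\|h\|^{3/2}\|\hat x\|^{-1/2}.
\]
\end{lemma}

\begin{lemma}[Update of $U$]\label{Ustep}
Let $0<\delta\le1/(12\kappa^2)$ and $0<\eta\le1/2$. Fix $\hat X=U\hat B$, with $U$ an $n\times r$ basis matrix, such that
\begin{equation}\label{hyp}
\dist(x_k^*,\hat x_k)\le\delta\|x_k^*\|\ \text{ for all }k,\qquad\matdist(X^*,\hat X)\le\delta\kappa .
\end{equation}
Except with probability $2\exp\big(10nr-c\eta^2mq/(\kappa^2\mu^2r)\big)$, the output $U^+$ of step 3 satisfies
\[
\big|\SD(U^+)-(1-\theta)\SD(U)\big|\le C_2\,\kappa(\eta+\sqrt\delta)\,\delta
\]
for an absolute constant $C_2\ge1$.
\end{lemma}

We also use the following form of the $\sin\Theta$ theorem. Let $M\succeq0$ have rank $r$, let $Q$ project onto its kernel, and let $E$ be Hermitian with $\|E\|\le\lambda_r(M)/2$. Then the top $r$ eigenvectors $V$ of $M+E$ satisfy
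\begin{equation}\label{sin}
\|QV\|\le2\|E\|/\lambda_r(M).
\end{equation}
Indeed, $(M+E)V=V\Lambda$ gives $QV=QEV\Lambda^{-1}$, and $\Lambda\succeq\frac12\lambda_r(M)I$ by Weyl's inequality.

\subsection{Proof of Theorem \ref{thm}}
Put $L=2C_1$, $c_0=\min(c_1,1/(20C_2L))$ and $\delta_0=c_0^2/\kappa^2$. We show by induction that $\SD(U^t)\le\delta_t/L$.

\emph{Base case.} Apply Lemma~\ref{init} with $\eta=\delta_0/(3L\sqrt r)\le0.1$. By the hypothesis on $m_0$, it fails with probability at most $e^{-n}$. The matrix $M$ has the same range as $U^*$, and $\lambda_r(M)\ge1.7\theta$. By Weyl's inequality, $q(\lambda_j(Y)-\lambda_n(Y))$ is at least $1.7\theta-0.2\ge1.3\theta$ for $j\le r$, and at most $0.2$ for $j>r$. Hence $\hat r=r$. Now \eqref{sin} gives $\SD(U^0)\le3\sqrt r\,\eta=\delta_0/L$.

\emph{Induction step.} Condition on the earlier batches, and suppose that $\SD(U^t)\le\delta_t/L$. The vectors $x_k^\perp=(I-U^t(U^t)^H)x_k^*$ then satisfy
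\[
\|x_k^\perp\|\le\delta_t\|x_k^*\|/L,\qquad\Big(\sum_k\|x_k^\perp\|^2\Big)^{1/2}\le\delta_t\kappa/L .
\]
Our choice of $T_{\PR,t}$ makes $e^{-c_1T_{\PR,t}}\le\delta_t/(L\sqrt r)$. So Lemma~\ref{Bstep}, applied to each column, together with $\|X^*\|_F\le\kappa\sqrt r$, gives \eqref{hyp} for $\hat X^t$ with $\delta=\delta_t$. This includes the claimed bound on $\matdist$. Condition on this batch too. Lemma~\ref{Ustep} with $\eta=c_0/\kappa$ gives
\[
\SD(U^{t+1})\le(1-\theta)\delta_t/L+2C_2c_0\delta_t\le(1.1-\theta)\delta_t/L\le\delta_{t+1}/L .
\]

\emph{Probability.} The probability that some round fails is at most
\[
(T+1)\Big[C_1q\,e^{-c_1m_1}+2\exp\Big(10nr-\frac{c\,m_1q}{\kappa^4\mu^2r}\Big)\Big].
\]
The hypotheses on $m_1$ make this at most $n^{-10}$. Also $\gamma^2<1/e$, so $\delta_T\le\epsilon$.

\emph{Time.} Step 2 costs $O(m_1qnr+m_1qr\,T_{\PR,t})$. The normal equations of step 3 have condition number at most $3$, by \eqref{normal} below, and their matrix can be applied in time $O(m_1qn)$. Conjugate gradients therefore reach accuracy $\epsilon^C$ in $O(\log(1/\epsilon))$ steps. Summing over the rounds gives the stated bound. The initialization is one eigenvector computation that does not depend on $\epsilon$, at cost $O(m_0qnr)$ per block power step. \hfill$\square$

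\section{Conclusions}
The guarantee for AltMinLowRaP follows from the concentration of a Gram matrix and one Gaussian expectation. To first order, an iteration multiplies the subspace error by $1-\theta$, which is $0$ for real and $1/2$ for complex measurements. We have not treated the extension of \cite{nv} to noisy measurements.

\appendices
\section{Proofs of the lemmas}\label{lem}
Let $\zeta$ be a standard Gaussian scalar in $\F$. In both fields, $\E|\zeta|^{2p}\le2^pp!$.

\subsection{Proof of Lemma \ref{gram}}
We use Bernstein's inequality \cite[Corollary 2.11]{blm}. It states that if $S_j\ge0$ are independent and $\sum_j\E S_j^p\le\frac{p!}2vK^{p-2}$ for all integers $p\ge2$, then
\[
\Pr\Big\{\Big|\sum_j(S_j-\E S_j)\Big|\ge s\Big\}\le2\exp\Big(-\frac{s^2}{2(v+Ks)}\Big).
\]
For a unit vector $w$, take $S_{ik}=|w^Hz_{ik}|^2$, $v=2mK$ and $s=m\eta/2$. The right side is then at most $2\exp(-\eta^2m/(20K))$. The unit sphere of $\F^d$ has a $1/4$-net with at most $9^{2d}\le e^{5d}$ points, and a Hermitian matrix $E$ has $\|E\|\le2\max|w^HEw|$ over this net \cite[Secs.~4.2, 4.4]{versh}. A union bound finishes the proof. \hfill$\square$

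\subsection{Proof of Lemma \ref{init}}
We may discard zero columns. For $v>0$, put $\tau(v)=9\kappa^2\mu^2v/q$ and
\[
Z(v)=\frac1m\sum_{i,k}y_{ik}^2\,\mathbf 1\{y_{ik}^2\le\tau(v)\}\,a_{ik}a_{ik}^H .
\]
Then $Z$ is nondecreasing in the semidefinite order, and $qY=Z(\hat v)$ with $\hat v=\frac1m\sum_{i,k}y_{ik}^2$. Let $v_0=\E\hat v=\|X^*\|_F^2$. Let $v_\pm=v_0\pm\eta'$, where $\eta'=c\eta\le1/2$.

\emph{Mean.} Write $\xi=|\zeta|^2$, $f(s)=\E[\xi\mathbf 1\{\xi\le s\}]$ and $g(s)=\E[\xi(\xi-1)\mathbf 1\{\xi\le s\}]$. Splitting $a_{ik}$ along $x_k^*$ and its orthogonal complement gives
\[
\E Z(v)=\sum_k\Big(f(s_k)\|x_k^*\|^2I+g(s_k)\,x_k^*(x_k^*)^H\Big),\qquad s_k=\tau(v)/\|x_k^*\|^2 .
\]
At $v=v_0$, \eqref{norm} gives $s_k\ge9$. The function $g$ increases on $[1,\infty)$ to the limit $2\theta$. Direct integration gives $g(9)=1.702\ldots$ in the real case and $g(9)=1-91e^{-9}$ in the complex case. So $\E Z(v_0)=\alpha I+M$, with $\beta_k=g(s_k)\in[1.7\theta,2\theta]$.

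The density of $\xi$ is $e^{-s/2}/\sqrt{2\pi s}$ or $e^{-s}$, so $sf'(s)$ and $sg'(s)$ are bounded. Hence $\|\frac d{dv}\E Z(v)\|\le Cv_0/v$, and $\|\E Z(v_\pm)-\E Z(v_0)\|\le C\eta'$.

\emph{Deviation.} Let $K_0=\kappa^4\mu^2r^2/q$. By \eqref{norm}, the quantities $\|x_k^*\|^2$ and $\sum_k\|x_k^*\|^4$ are at most $K_0$, and $\tau=\tau(v_\pm)\le14K_0$. Take $z_{ik}=y_{ik}\mathbf 1\{y_{ik}^2\le\tau\}a_{ik}$. Truncation and H\"older's inequality give, for unit $w$,
\[
\sum_k\E|w^Hz_k|^{2p}\le\tau^{p-2}\sum_k\|x_k^*\|^4\;\E|\zeta|^{2p+4}\le p!\,(CK_0)^{p-1}.
\]
The scalars $y_{ik}$ satisfy the same final bound, because $\sum_k\|x_k^*\|^{2p}\le K_0^{p-1}$. Three applications of Lemma~\ref{gram} show that, with the stated probability,
\[
|\hat v-v_0|\le\eta',\qquad\|Z(v_\pm)-\E Z(v_\pm)\|\le\eta'.
\]
Then $Z(v_-)\preceq qY\preceq Z(v_+)$, and both ends are within $C\eta'\le\eta$ of $\E Z(v_0)$. \hfill$\square$

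\subsection{Proof of Lemma \ref{Bstep}}
We quote two facts. In both, $g\in\F^r$ is fixed, $\tilde A$ is $r\times m$ standard Gaussian, $m\ge Cr$, and the failure probability is at most $Ce^{-cm}$.
\begin{itemize}
\item \cite[Theorem 2]{rwf}, for $\F=\mathbb R$. Let $y=|\tilde A^Hg|+\nu$ with $\|\nu\|\le c\sqrt m\|g\|$. Then $J$ steps of RWF, with a small constant step size, return $\hat b$ with $\dist(g,\hat b)\le C(\|\nu\|/\sqrt m+e^{-cJ}\|g\|)$.
\item \cite[Theorem 3.1]{wald}, for $\F=\mathbb C$. Let $\Phi(z)=(\tilde A^H)^\dagger(|\tilde A^Hg|\odot\ph(\tilde A^Hz))$. There are absolute constants $c_2,\gamma_0\in(0,1)$ such that $\dist(g,\Phi(z))\le\gamma_0\dist(g,z)$ for all $z$ in $\mathcal N=\{z:\dist(g,z)\le c_2\|g\|\}$.
\end{itemize}
Both solvers return $0$ when $x=0$, so assume $\|x\|=1$. Put $g=U^Hx$ and $\tilde A=U^HA$. Then $|A^Hx|=|\tilde A^Hg|+\nu$ with $\|\nu\|\le\|A^Hx^\perp\|$. By Lemma~\ref{gram} with $q=1$, except with probability $Ce^{-cm}$,
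\[
\|\nu\|\le2\sqrt m\,\|x^\perp\|,\qquad\sigma_{\min}(\tilde A)\ge\sqrt m/2 .
\]
Since $\dist(x,U\hat b)\le\|x^\perp\|+\dist(g,\hat b)$, the first fact settles the real case.

In the complex case, the solver's step differs from $\Phi(z)$ by at most $4\|x^\perp\|$. For small $c_1$ it therefore maps $\mathcal N$ into itself, and a start in $\mathcal N$ yields
\[
\dist(g,\hat b)\le\gamma_0^J+4\|x^\perp\|/(1-\gamma_0).
\]
The actual start is the top eigenvector of $U^HYU$, where $Y$ is the matrix \eqref{Y} for the single column $x$. This involves only the components of the measurement vectors in $\mathrm{range}(U)+\mathrm{span}(x)$. Apply Lemma~\ref{init} in that space, which has dimension at most $r+1$, with a small constant $\eta$. Except with probability $Ce^{-cm}$, the matrix $U^HYU$ is within $\eta$ of $\alpha I+\beta gg^H$, where $\beta\ge0.85$. By \eqref{sin}, a multiple of its top eigenvector lies in $\mathcal N$. Rescaling the start changes later iterates only by a global phase, so the bound above applies. \hfill$\square$

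\subsection{Proof of Lemma \ref{mean}}
Put $u=a^H\hat x$, $v=a^Hh$ and $\phi=\ph(u)$. Let $e=|u+v|-|u|-\mathrm{Re}(\bar\phi v)$. Clearly $0\le e\le2|v|$. From $\sqrt{1+s}\le1+s/2$ we also get $e\le|v|^2/(2|u|)$. Taking the geometric mean of the two bounds,
\[
\rho=\tfrac12(v+\phi^2\bar v)+\phi e,\qquad0\le e\le|v|^{3/2}|u|^{-1/2}.
\]
For any unit vector $w$, H\"older's inequality and $\E|\zeta|^{-3/4}<\infty$ give
\[
|w^H\E[\phi ea]|\le(\E|w^Ha|^6)^{1/6}(\E|v|^9)^{1/6}(\E|u|^{-3/4})^{2/3}\le C\|h\|^{3/2}\|\hat x\|^{-1/2}.
\]
Next, $\E[va]=h$. In the real case $\phi^2\bar v=v$, and we are done.

In the complex case, choose coordinates in which $\hat x$ is a positive multiple of the first basis vector. Then $\phi=\bar a_1/|a_1|$. So $\E[\phi^2a_ja_l]$ equals $1$ if $j=l=1$, and $0$ otherwise. Hence $\E[\phi^2\bar va]=(h^H\hat x)\hat x/\|\hat x\|^2$. As $P\hat x=-Ph$, the image of this vector under $P$ has norm at most $\|h\|^2/\|\hat x\|\le\|h\|^{3/2}\|\hat x\|^{-1/2}$. \hfill$\square$

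\subsection{Proof of Lemma \ref{Ustep}}
Multiplying the columns of $X^*$ by unit scalars changes neither the measurements, nor $P$, nor \eqref{norm}. So we may assume that $H=X^*-\hat X$ has $\|h_k\|\le\delta\|x_k^*\|$ and $\|H\|_F\le\delta\kappa$. Since $\hat X=URB$, we get $\sigma_{\min}(R)\ge1-\delta\kappa\ge1/2$. Therefore $\|b_k\|\le2\|\hat x_k\|\le4\|x_k^*\|$.

\emph{The regression.} Write $\hat U=UR+D$. Let $\rho_{ik}$ be the residual \eqref{rho} for $(a_{ik},x_k^*,\hat x_k)$, and let $\psi_{ik}=\vect(a_{ik}b_k^H)$. By \eqref{LS}, $D$ minimizes $\sum_{i,k}|\rho_{ik}-\psi_{ik}^H\vect D|^2$. That is,
\[
\Gamma\,\vect D=\vect G,\qquad\Gamma=\frac1m\sum_{i,k}\psi_{ik}\psi_{ik}^H,\qquad G=\frac1m\sum_{i,k}\rho_{ik}a_{ik}b_k^H .
\]
From $BB^H=I$ we have $\E\Gamma=I$. Also $\E G=NB^H$, where $N$ has columns $\E[\rho_{1k}a_{1k}]$. By \eqref{rho} and Cauchy--Schwarz, $\|N\|_F\le\|H\|_F\le\delta\kappa$.

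\emph{Concentration.} Both $\Gamma$ and $\vect G/(\delta\kappa)$ are blocks of the Gram matrix of the vectors
\[
z_{ik}=\big(\psi_{ik},\ \bar\rho_{ik}/(\delta\kappa)\big)\in\F^{nr+1}.
\]
For a unit vector $w=(\vect W,s)$, \eqref{rho} gives $|w^Hz_{ik}|\le|a_{ik}^HWb_k|+|a_{ik}^Hh_k|/(\delta\kappa)$. Hence
\[
\E|w^Hz_k|^{2p}\le2^pp!\,\lambda_k^{2p},\qquad\lambda_k=\|Wb_k\|+\|h_k\|/(\delta\kappa).
\]
Here $\sum_k\lambda_k^2\le4$ and $\lambda_k\le5\|x_k^*\|$. By \eqref{norm}, Lemma~\ref{gram} applies with $K=400\kappa^2\mu^2r/q$. With the stated probability,
\begin{equation}\label{normal}
\|\Gamma-I\|\le\eta,\qquad\|G-NB^H\|_F\le\eta\delta\kappa .
\end{equation}
It follows that $\|D\|_F\le3\delta\kappa$ and $\|D-NB^H\|_F\le4\eta\delta\kappa$.

\emph{Contraction.} Apply Lemma~\ref{mean} to each nonzero column; zero columns contribute nothing. This gives $\|P(N-\theta H)\|_F\le C\sqrt\delta\,\|H\|_F$. Since $PX^*=0$, we have $PHB^H=-PUR$. Thus $V=\hat UR^{-1}=U+DR^{-1}$ satisfies
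\begin{equation}\label{key}
\|PV-(1-\theta)PU\|_F=\|P(D-\theta HB^H)R^{-1}\|_F\le C\kappa(\eta+\sqrt\delta)\delta .
\end{equation}
It remains to orthonormalize $V$, which has the same range as $U^+$. Its singular values are within $\|DR^{-1}\|_F\le6\delta\kappa\le1/2$ of $1$. Moreover $\|PU\|_F=\|PHB^HR^{-1}\|_F\le2\delta\kappa$, so $\|PV\|_F\le8\delta\kappa$. Hence
\[
\big|\SD(U^+)-\|PV\|_F\big|\le12\delta\kappa\,\|PV\|_F\le96\,\delta^2\kappa^2\le96\,\kappa\delta^{3/2}.
\]
Together with \eqref{key}, this proves the lemma. \hfill$\square$

\section{Why the corrections are needed}\label{ex}
\emph{(a) The complex rate.} Take $\F=\mathbb C$, $n=2$ and $q=r=1$, and give the algorithm the true rank. The range of $U^{t+1}$ does not depend on the nonzero scalar $\hat b$. So Lemma~\ref{Ustep} applies with $\hat x=U^t(U^t)^Hx^*$ and $\delta=\SD(U^t)$.

Fix a large $m_0$ and take $m_1\ge C\log T$. With probability at least $0.9$, we have $0.4\,\SD(U^t)\le\SD(U^{t+1})\le0.6\,\SD(U^t)$ for all $t<T$. Almost surely $\SD(U^0)>0$, and its law does not depend on $T$. So the bound $\SD(U^T)\le0.2^T\delta_0$ fails for large $T$. With larger constants, $0.4$ can be replaced by any number below $1/2$.

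\emph{(b) The complex threshold.} For complex data, Lemma~\ref{init} has $\beta_k\le1$, so $\lambda_r(M)\le1$. On its event with $\eta\le0.1$, we get $\lambda_r(Y)-\lambda_n(Y)\le1.2/q$. The threshold $1.3/q$ then gives $\hat r<r$.

\emph{(c) The bound on $\matdist$.} When $\kappa=1$, Pythagoras' theorem gives
\[
\matdist(X^*,U\hat B)^2=\SD(U)^2\sigma_{\max}^2+\sum_k\dist(U^Hx_k^*,\hat b_k)^2 .
\]
The printed inequality therefore fails unless every inner PR solution is exact.

\emph{(d) The condition $m_1\ge C\ell$.} Take real data with $n=3$, $r=2$, $\kappa=\mu=1$ and $\ell=q$, and let $m_1$ be even and of order $\log q$. The hypotheses of \cite{nv} allow this, and $T\ge e^q$. Run RWF with its default truncation levels $1$ and $5$ and a fixed step size $s<1/2$.

Consider a round in which $\SD(U^t)$ is small. Rotate and scale so that $(U^t)^Hx_1^*=(0,2)$. With probability at least $e^{-Cm_1}=q^{-C'}$, half of the vectors $(U^t)^Ha_{i1}$ are close to $(2,1)$, the rest are close to $(2,-1)$, and all $y_{i1}$ are close to $2$. Up to sign, RWF then starts near $(\lambda,0)$ for some $\lambda\in[4/\sqrt{10},4/\sqrt5]$.

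On the disc of radius $0.85$ about $(1,0)$, all estimated signs are positive. There the RWF step is close to the affine contraction with fixed point $(1,0)$ and matrix $\mathrm{diag}(1-4s,1-s)$. So RWF stays in the disc, and its error exceeds $\|x_1^*\|/3$. For large $q$, this violates the bound on $\matdist$ whenever $t\ge T/2$. That bound therefore holds in all rounds, together with the bound on $\SD$, with probability at most $(1-q^{-C'})^{T/2}$, which tends to $0$.

\end{document}
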